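\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Breakdown of rigidity for Lorentzian conformal structure]{Rigidity of Lorentzian conformal structure: breakdown for all finite Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to show that Liouville's theorem on conformal maps fails in three-dimensional Minkowski space for \emph{every} finite Sobolev exponent. Each orientation preserving linear map is the boundary value of a homeomorphism which is conformal almost everywhere and which lies, together with its inverse, in $W^{1,p}$ for all $p<\infty$; see Theorem~\ref{t:main}.

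The second aim is to compute the exponent at which flexibility ends in other geometries. We do this for all irreducible linear structures with a split real structure group, apart from the conformal structures of signature $(m+1,m)$ with $m\ge2$. The exponent is the least degree in which the exterior power is reducible; see Theorem~\ref{t:groups}.

\subsection{Setting and main results}

Throughout, $\Omega\subset\R^n$ is a nonempty bounded open set, $l_A(x)=Ax$, and $|X|$ is the operator norm. Given a group $G\subset GL(n,\R)$ we consider the problem
\begin{equation}\label{e:incl}
\nabla u\in G\ \text{ a.e. in }\Omega,\qquad u-l_A\in W^{1,p}_0(\Omega;\R^n).
\end{equation}

\begin{question}
For which $p$ does \eqref{e:incl} have solutions for essentially arbitrary matrices $A$?
\end{question}

Let $CO^+(r,s)$ be the group of matrices with positive determinant which multiply a quadratic form of signature $(r,s)$ by a positive factor. If $r+s\ge3$, Liouville's theorem says that smooth maps with differential in $CO^+(r,s)$ are locally M\"obius transformations. In the Euclidean case $s=0$, Gehring \cite{Ge} and Reshetnyak \cite{Re} extended the theorem to $W^{1,n}$. Iwaniec and Martin \cite{IM} proved it in $W^{1,n/2}$ for even $n$ and showed that it fails for $p<n/2$; see \cite{Ya} for the boundary value problem in this range.

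Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX1,KMSX2} studied the group of matrices which preserve or swap the factors of $\R^d\times\R^d$. For $d\ge2$ the critical exponent is $2$. For $d=1$, where the two factors form the light cone of $\R^{1,1}$, they found bi-Lipschitz maps whose differential oscillates between components of the group. There is no Liouville theorem in $\R^{1,1}$, so the next case is the first in which such oscillations could destroy a finite-dimensional rigidity. We write
\[
q(x)=x_2^2-2x_1x_3,\qquad K=\{X\in\R^{3\times3}:\ \det X>0,\ q\circ X=\lambda^2q\text{ for some }\lambda>0\}.
\]
Thus $K=CO^+(2,1)$.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^3$, let $A\in\R^{3\times3}$ with $\det A>0$, and let $\delta>0$. There is a piecewise affine homeomorphism $u:\R^3\to\R^3$ such that
\begin{itemize}
\item $u=l_A$ outside $\Omega$ and $\|u-l_A\|_{C^0}<\delta$,
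\item $\nabla u(x)\in K$ for almost every $x\in\Omega$,
\item with an absolute constant $\kappa>0$, for all $t\ge1$,
\[
\bigl|\{x\in\Omega:\ |\nabla u(x)|+|\nabla u(x)^{-1}|>t\}\bigr|\le C(A)\,e^{-\kappa(\log t)^2}\,|\Omega|,
\]
\item $u$ and $u^{-1}$ belong to $W^{1,p}_{\rm loc}(\R^3;\R^3)$ for every $p<\infty$.
\end{itemize}
\end{theorem}

Taking $A\notin K$ we obtain conformal homeomorphisms which are not M\"obius transformations. This happens although no two elements of $K$ differ by a matrix of rank one. The differential has to oscillate between the two components of $K$, that is, it has to reverse time on some sets and not on others. Indeed, if $\nabla u$ preserved the future cone almost everywhere, then by averaging both $A$ and $A^{-1}$ would map the closed future cone into itself, and $A$ would be conformal. This is in line with the theorem of Alexandrov and Zeeman \cite{Al,Ze} on causal bijections.

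In even dimensions nothing of the kind occurs, whatever the signature. The next statement follows by adapting the use of the Hodge star in \cite{IM}.

\begin{proposition}\label{p:even}
Let $n=r+s\ge4$ be even, $G=CO^+(r,s)$ and $p\ge n/2$. If $u$ solves \eqref{e:incl}, then $u=l_A$.
\end{proposition}

The exponents $2$ in \cite{KMSX1} and $n/2$ in \cite{IM} are both the least degree $k$ for which $G$ acts reducibly on complex $k$-forms. Our second theorem shows that this is a general rule. From now on ``split'' has its meaning in Lie theory.

\begin{theorem}\label{t:groups}
Let $S\subset SL(n,\R)$ be a connected group with split semisimple Lie algebra which acts irreducibly on $V=\R^n$, and let $G=\{\lambda g:\lambda\ne0,\ g\in S\}$. Assume that $S$ is not conjugate to $SL(n,\R)$ or to $SO_0(m+1,m)$. Let $k$ be the least integer for which $\Lambda^kV$ is reducible.
\begin{enumerate}
\item If $1\le p<k$, then for every $A\in\R^{n\times n}$ and $\delta>0$ problem \eqref{e:incl} has a continuous piecewise affine solution with $\|u-l_A\|_{C^0}<\delta$.
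\item If $p\ge k$, then \eqref{e:incl} has no solution for $A$ outside a proper algebraic subset of $\R^{n\times n}$.
\end{enumerate}
\end{theorem}

Dynkin \cite{Dy} listed the irreducible representations with irreducible exterior square. Apart from the two excluded families, and up to conjugacy of the image, they are the following five. We also record the values of $k$, which are verified below.
\begin{equation}\label{e:table}
\begin{array}{l|c|c}
S\text{ is the image of}&V&k\\ \hline
SL(N,\R),\ N\ge3&\operatorname{Sym}^2\R^N&3\\
SL(N,\R),\ N\ge5&\Lambda^2\R^N&3\\
SO_0(m,m),\ m\ge3&\R^{m,m}&m\\
\operatorname{Spin}_0(5,5)&\R^{16}&4\\
E_{6(6)}&\R^{27}&5
\end{array}
\end{equation}
In all other cases $k=2$. For the excluded groups $SO_0(m+1,m)$ no exterior power is reducible, and Theorem~\ref{t:main} shows what then happens when $m=1$.

We do not settle the case $m\ge2$, and we do not know whether the map in Theorem~\ref{t:main} can be made Lipschitz. Theorem~\ref{t:groups}(2) concerns boundary data and makes no claim about interior regularity.

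\subsection{Strategy of the proof}

We use convex integration with laminates \cite{MS}. As in \cite{KMSX1}, the work is in matrix space, and matrices are sorted by rank. Reduction of the rank by staircase laminates, a tool introduced in \cite{Fa}, goes back to \cite{LM,FMO}. It passes from rank $j$ to rank $j-1$ with a tail of order $t^{-j}$, so it cannot give Theorem~\ref{t:main}. We use $K$ itself to absorb each rank instead. Fix a small $c>0$ and say that a matrix has \emph{type $j$} if $j$ of its singular values are comparable to $1$ and the others to $c$.
\begin{enumerate}
\item[(Stage 1)] Type $3$ is split into a multiple of the identity and matrices of type~$2$.
\item[(Stage 2)] Type $2$ is aligned with null planes. It is then split into elements of $K$ with singular values of order $(c^{-1},1,c)$ and matrices of type $1$.
\item[(Stage 3)] Type $1$ is aligned with null lines. It is then moved to elements of $K$ with singular values of order $(1,c,c^2)$.
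\end{enumerate}
The mass which does not reach $K$ is $O(c)$, while on it $|X|$ and $|X^{-1}|$ exceed their initial bounds by an absolute factor only. Repeating the construction with geometrically decreasing $c$ gives the tail $e^{-\kappa(\log t)^2}$.

For Theorem~\ref{t:groups} we show that a nonnegative rank-one convex function which vanishes on $G$ vanishes on all matrices of rank less than $k$. This reduces to a question about pencils of subspaces.

Section~\ref{s:lam} recalls the basic construction. Sections~\ref{s:mink} and~\ref{s:split} contain the two arguments in matrix space, and the main results are proved in Section~\ref{s:proofs}.

\section{Laminates and piecewise affine maps}\label{s:lam}

A map is \emph{piecewise affine} in $\Omega$ if it is affine on each of countably many disjoint open sets which cover $\Omega$ up to a null set. To \emph{split} $X$ is to replace $\delta_X$ by $\lambda\delta_{X_1}+(1-\lambda)\delta_{X_2}$, where $X=\lambda X_1+(1-\lambda)X_2$, $0\le\lambda\le1$ and $\rank(X_1-X_2)\le1$. A \emph{laminate} with barycenter $A$ will always be a measure obtained from $\delta_A$ by finitely many splittings, together with the splittings used. The matrices which occur are its \emph{nodes}. Those which are split are \emph{inner nodes}, and the others are \emph{atoms}.

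The following lemma is standard, see \cite{MS} and \cite[Section~2]{KMSX1}. We recall the proof because we need the location of the exceptional gradients and the invertibility.

\begin{lemma}\label{l:basic}
Let $\nu=\sum_i\lambda_i\delta_{A_i}$ be a laminate with barycenter $A\in\R^{n\times n}$ and let $\eps>0$. There is a Lipschitz map $u:\R^n\to\R^n$, piecewise affine in $\Omega$, with $u=l_A$ outside $\Omega$ and $\|u-l_A\|_{C^0}\le\eps$, and a partition $\Omega=E\cup\bigcup_iE_i$ up to a null set, such that
\begin{itemize}
\item $\nabla u=A_i$ on $E_i$ and $|E_i|\le\lambda_i|\Omega|$,
\item on $E$ the gradient is within $\eps$ of an inner node, and $|E|\le\eps|\Omega|$.
\end{itemize}
If all nodes have positive determinant, $u$ can be taken to be a bi-Lipschitz homeomorphism.
\end{lemma}

\begin{proof}
Consider one splitting $A=\lambda A_1+(1-\lambda)A_2$ with $A_1-A_2=a\otimes\xi$, $|\xi|=1$. Let $h\ge0$ be the $1$-periodic sawtooth with $h(0)=0$ and slopes $1-\lambda$ and $-\lambda$. Cover almost all of $\Omega$ by disjoint open cubes $Q\subset\Omega$ with a face normal to $\xi$. On $Q$ set $u=l_A+\varphi\,a$, where
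\[
\varphi(x)=\min\bigl\{N^{-1}h(Nx\cdot\xi),\ \eps'\dist(x,\partial Q)\bigr\}.
\]
Here $\eps'$ is small, and $N=N(Q)$ is large and such that $N$ times the side length is an integer. This map has the listed properties.

If $A_1$ and $A_2$ have positive determinant, the map $A^{-1}u=\mathrm{id}+\varphi\,A^{-1}a$ preserves every line parallel to $A^{-1}a$. Its slope along these lines is $\det\nabla u/\det A$, which has a positive lower bound for small $\eps'$. Hence it is a bi-Lipschitz homeomorphism.

For a general laminate repeat the construction on the pieces where the gradient equals the next inner node. In the case of positive determinants, each repetition composes $u$ with a bi-Lipschitz map. This map is glued from maps with disjoint supports and uniform bi-Lipschitz constants.
\end{proof}

\section{A laminate for the conformal group of Minkowski space}\label{s:mink}

\begin{proposition}\label{p:round}
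There are absolute constants $L\ge1$ and $c_0\in(0,1)$ with the following property. Let $0<c\le c_0$ and let $X\in\R^{3\times3}$ have positive determinant and singular values in $[c,1]$. Then $X$ is the barycenter of a laminate $\nu$, all of whose nodes have positive determinant, such that
\begin{enumerate}
\item $\nu(\R^{3\times3}\setminus K)\le Lc$,
\item the inner nodes and the atoms outside $K$ have singular values in $[c/L,L]$,
\item the atoms in $K$ have singular values in $[c^2/L,L/c]$.
\end{enumerate}
\end{proposition}

The number of splittings in the proof is bounded by an absolute constant. All implied constants in this section are therefore absolute, and $c$ is small in terms of them. A square matrix $M$ is \emph{moderate} if $|M|+|M^{-1}|=O(1)$. A matrix $X$ is \emph{admissible} if $\det X>0$, $|X|=O(1)$ and $|X^{-1}|=O(1/c)$. An \emph{error} is an admissible atom which is split off with weight $O(c)$. Let $D_j$ be diagonal with the first $j$ entries equal to $1$ and the others equal to $c$. A matrix has \emph{type $j$} if it has positive determinant and equals $PD_jQ$ with $P,Q$ moderate. Equivalently, its determinant is positive, $j$ singular values are comparable to $1$, and the others are comparable to $c$.

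We shall use that
\begin{equation}\label{e:diagK}
\diag(a,b,b^2/a)\in K\qquad\text{for }a\ne0,\ b>0.
\end{equation}
In the orthonormal coordinates $t=(x_1+x_3)/\sqrt2$, $y=(x_2,(x_1-x_3)/\sqrt2)$ we have $q=|y|^2-t^2$. A line is \emph{null} if $q$ vanishes on it, and a plane is \emph{null} if its Euclidean normal line is null. The subspaces $E_1=\langle e_1\rangle$ and $E_2=\langle e_1,e_2\rangle$ are null. The rotations about the $t$-axis belong to $K\cap SO(3)$ and act transitively on null lines and on null planes.

\subsection{Alignment with the light cone}

\begin{lemma}\label{l:align}
Let $E\subset\R^3$ be a line or a plane. The identity can be split into two moderate matrices $T_\pm$ of determinant one such that $T_\pm E$ are null.
\end{lemma}

\begin{proof}
If $E$ is null take $T_\pm=I$. Otherwise let $v$ span $E$ or $E^\perp$, whichever is a line. Write $v=v'+v''$, where $v'$ is the longer and $v''$ the shorter of its components in the $t$-axis and the $y$-plane. Write $v''=se$, where $e$ is a unit vector in the one of these two subspaces which does not contain $v'$. Then $|s|<|v'|$. Put
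\[
N_\pm=\frac{\pm|v'|-s}{|v'|^2}\,e\otimes v'.
\]
These are multiples of one rank-one matrix with coefficients of opposite signs. They satisfy $N_\pm^2=0$ and $|N_\pm|\le2$, and $(I+N_\pm)v=v'\pm|v'|e$ is null. If $E$ is a line take $T_\pm=I+N_\pm$. If $E$ is a plane take $T_\pm=I-N_\pm^T$, so that $T_\pm E$ has normal $(I+N_\pm)v$.
\end{proof}

\begin{lemma}\label{l:block}
A matrix of type $j\in\{1,2\}$ can be split, through admissible nodes, into errors and matrices
\[
g\,\diag(M,cM')\,g',
\]
where $g,g'\in K\cap SO(3)$ and $M\in\R^{j\times j}$, $M'\in\R^{(3-j)\times(3-j)}$ are moderate with positive determinants.
\end{lemma}

\begin{proof}
Let the matrix be $PD_jQ$. Multiplication by a fixed matrix carries splittings to splittings. Applying Lemma~\ref{l:align} on the left, and its transpose on the right, we may therefore assume that $PE_j$ and $Q^TE_j$ are null. After removing factors in $K\cap SO(3)$ on both sides we have $PE_j=Q^TE_j=E_j$. Then $P$ is block upper triangular, $Q$ is block lower triangular, and
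\[
PD_jQ=\begin{pmatrix}P_{11}Q_{11}+cP_{12}Q_{21}&cP_{12}Q_{22}\\ cP_{22}Q_{21}&cP_{22}Q_{22}\end{pmatrix}.
\]
The upper left block $M$ is moderate. Block elimination gives
\[
PD_jQ=(I+cN_1)\diag(M,cM')(I+cN_2),
\]
where $M'=P_{22}Q_{22}+O(c)$ is moderate and each $N_i=O(1)$ is supported in one off-diagonal block. These blocks have size $1\times2$ or $2\times1$, so $\rank N_i\le1$ and $N_i^2=0$. The splitting
\[
I+cN_i=(1-c)I+c\,(I+N_i)
\]
removes the factor $I+cN_i$ at the price of an error. Finally, $\det M$ and $\det M'$ have the same sign. If both are negative, we take out the factor $\diag(-1,1,-1)\in K\cap SO(3)$, which changes both signs for $j=1$ as well as for $j=2$.
\end{proof}

The last step is where time reversal enters.

\subsection{Moving a block to a multiple of the identity}

A \emph{stretch} is a matrix $I+B$ with $\rank B=1$, $|B|=O(1)$ and $\tr B\ge1$. Recall that for $\rank B=1$
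\begin{equation}\label{e:SM}
\det(I+tB)=1+t\tr B,\qquad (I+tB)^{-1}=I-\frac{t}{1+t\tr B}\,B.
\end{equation}
In particular stretches are moderate.

\begin{lemma}\label{l:factor}
Let $d\in\{2,3\}$ and let $M\in\R^{d\times d}$ be moderate with $\det M>0$. For some $1\le r=O(1)$ the matrix $rM$ is a product of $O(1)$ stretches.
\end{lemma}

\begin{proof}
Write $M=R_1\Sigma R_2$ with $R_i\in SO(d)$ and $\Sigma$ positive diagonal. A bounded multiple of $\Sigma$ is a product of $d$ diagonal stretches. Each $R_i$ is a product of at most nine rotations in coordinate planes by angles $|\alpha|\le\pi/3$. For these we use
\[
4\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}
=\begin{pmatrix}1&0\\ \tan\alpha&4/\cos\alpha\end{pmatrix}
\begin{pmatrix}4\cos\alpha&-4\sin\alpha\\0&1\end{pmatrix}.
\]
Both factors are stretches. If $d=3$, a third stretch multiplies the remaining coordinate by $4$.
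\end{proof}

\begin{lemma}\label{l:moves}
Let $M$ be as in Lemma~\ref{l:factor}. In each of the following statements $1\le r=O(1)$, and all nodes have positive determinant.
\begin{enumerate}
\item[(a)] $M$ can be split, with moderate inner nodes, into $rI$ and matrices which have one singular value comparable to $c$ and the others comparable to~$1$.
\item[(b)] $cM$ can be split into $(c/r)I$ and atoms of total weight $O(c)$. Every node $Y$ satisfies $|Y|=O(1)$ and $|Y^{-1}|=O(1/c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $rM^{-1}=(I+B_N)\cdots(I+B_1)$ as a product of stretches, and put $Y_0=M$ and $Y_i=(I+B_i)Y_{i-1}$, so that $Y_N=rI$. Split $Y_{i-1}$ into $Y_i$ and $T_iY_{i-1}$, where
\[
T_i=I-\frac{1-c}{\tr B_i}\,B_i.
\]
The matrix $T_i$ is bounded, has determinant $c$ and is the identity on a hyperplane. Hence it has one singular value comparable to $c$ and the others comparable to $1$, and so does $T_iY_{i-1}$.

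(b) Write $rM=(I+B_N)\cdots(I+B_1)$, and put $Y_0=(c/r)I$ and $Y_i=(I+B_i)Y_{i-1}$, so that $Y_N=cM$. For $i=N,\dots,1$ use the splitting
\[
Y_i=(1-c)\,Y_{i-1}+c\,(I+c^{-1}B_i)Y_{i-1}.
\]
The matrices $c^{-1}Y_i$ are moderate. By \eqref{e:SM}, the factor $I+c^{-1}B_i$ has positive determinant, norm $O(1/c)$ and inverse $O(1)$. This gives the bounds.
\end{proof}

\subsection{Proof of Proposition~\ref{p:round}}

Write $X=R_1\Sigma R_2$ with $R_i\in SO(3)$ and $\Sigma$ positive diagonal, and split the entries of $\Sigma$ one after another into $c$ and $1$. We obtain matrices of types $0,1,2,3$. Factors in $K\cap SO(3)$ affect neither the singular values nor membership of $K$, so we omit them below.

\smallskip
\noindent\textbf{Stage 1.} A matrix of type $3$ is moderate. Lemma~\ref{l:moves}(a) splits it into $rI\in K$ and matrices of type $2$.

\smallskip
\noindent\textbf{Stage 2.} Lemma~\ref{l:block} splits a matrix of type $2$ into errors and matrices $\diag(M,\gamma)$, where $M\in\R^{2\times2}$ is moderate, $\det M>0$, and $\gamma>0$ is comparable to $c$. Applying Lemma~\ref{l:moves}(a) to $M$ gives matrices of type $1$ and $\diag(r,r,\gamma)$. Since $c<r<r^2/\gamma$, we can split the latter into
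\[
\diag(c,r,\gamma)\qquad\text{and}\qquad\diag(r^2/\gamma,r,\gamma).
\]
The first has type $1$. The second lies in $K$ by \eqref{e:diagK}.

\smallskip
\noindent\textbf{Stage 3.} Lemma~\ref{l:block} splits a matrix of type $1$ into errors and matrices $\diag(a,cM')$, where $a>0$ is comparable to $1$. Applying Lemma~\ref{l:moves}(b) to $cM'$ gives errors and $\diag(a,b,b)$ with $b=c/r$. Since $b^2/a<b<1$, we can split the latter into
\[
\diag(a,b,b^2/a)\qquad\text{and}\qquad\diag(a,b,1).
\]
The first lies in $K$. The second is admissible and has weight at most $b$, so it is an error.

\smallskip
Finally, Lemma~\ref{l:moves}(b) splits a matrix of type $0$ into $(c/r)I\in K$ and errors.

Every atom is now an error or an element of $K$, and there are $O(1)$ atoms. This proves (1). The only nodes which need not be admissible are the atoms in $K$ from Stages 2 and 3. Their singular values are comparable to $(c^{-1},1,c)$ and $(1,c,c^2)$. This proves (2) and (3).\qed

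\section{Rank-one convex functions which vanish on a split group}\label{s:split}

Let $S$, $G$ and $V$ be as in Theorem~\ref{t:groups}. In this section $k$ denotes the number in \eqref{e:table} in the five listed cases, and $k=2$ otherwise. We choose an inner product for which the weight spaces are orthogonal and $S^T=S$.

\begin{proposition}\label{p:vanish}
If $f:\R^{n\times n}\to[0,\infty)$ is rank-one convex and vanishes on $G$, then it vanishes on all matrices of rank at most $k-1$.
\end{proposition}

Let $Z$ be the common zero set of all such functions. They are continuous, so $Z$ contains the closure $\overline G$. Moreover $GZG=Z$, and $Z$ contains every rank-one segment with endpoints in $Z$. For subspaces $E,F\subset V$ let $E\otimes F$ be the space of matrices with columns in $E$ and rows in $F$. We must show that $E\otimes F\subset Z$ whenever $\dim E=\dim F=k-1$.

\subsection{Special subspaces}

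If $k=2$ we call the $S$-translates of the highest weight line \emph{special}. If $V=\operatorname{Sym}^2\R^N$ we call a plane special if it lies in $\operatorname{Sym}^2P$ for some plane $P\subset\R^N$.

The last four representations in \eqref{e:table} are minuscule: their weights have multiplicity one and form a single orbit of the Weyl group. Let the roots have squared length $2$. Two distinct weights either differ by a root, and are then called \emph{adjacent}, or have squared distance $4$. A \emph{clique} is a set of mutually adjacent weights. For each $j\le k-1$ the Weyl group acts transitively on cliques of size $j$, and each of them lies in a clique of size $k$. This is evident for $\Lambda^2\R^N$ and $\R^{m,m}$. For $\R^{16}$ and $\R^{27}$ it is a classical fact about skew lines on quartic and cubic del Pezzo surfaces \cite[Chapter~IV]{Ma}. We write $V_T$ for the span of the weight spaces belonging to a set of weights $T$. The special subspaces are the spaces $gV_C$, where $g\in S$ and $C$ is a clique of size at most $k-1$.

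\begin{lemma}\label{l:special}
If $E$ and $F$ are special of dimension $k-1$, then $E\otimes F\subset Z$.
\end{lemma}

\begin{proof}
Let $H$ belong to the split Cartan subalgebra. As $t\to\infty$, suitable multiples of $e^{tH}$ converge to the orthogonal projection onto the top eigenspace of $H$. So this projection lies in $\overline G$. For regular dominant $H$ it is the projection onto the highest weight line, which settles the case $k=2$.

In the minuscule cases we may assume that $E=F\subset V_C$ for a clique $C$ of size $k$. Among the weights, the inner product with $\sum_{\mu\in C}\mu$ is largest exactly on $C$. Hence $\overline G$ contains the projection onto $V_C$. The root subgroups belonging to the differences of elements of $C$ preserve $V_C$ and generate $SL(V_C)$ there. Thus $\overline G$ contains all endomorphisms of $V_C$ with nonnegative determinant, extended by zero. These include $E\otimes F$.

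For $\operatorname{Sym}^2\R^N$ we may assume that $E,F\subset\operatorname{Sym}^2\R^2$. Since $N\ge3$, the set $\overline G$ contains the maps $\pm\operatorname{Sym}^2h$, $h\in GL(2,\R)$, extended by zero. In the basis $e_1^2,\sqrt2e_1e_2,e_2^2$ the determinant of a symmetric tensor is $-q/2$, and these maps include all of $K$. Let $f$ be as in Proposition~\ref{p:vanish}, restricted to this $3\times3$ block. If $\det X>0$ and $|X|\le1$, Proposition~\ref{p:round} gives
\[
f(X)\le Lc\,\max_{|Y|\le L}f(Y)\qquad\text{for all small }c>0.
\]
So $X\in Z$. By scaling and continuity $Z$ contains all singular matrices of the block, and in particular $E\otimes F$.
\end{proof}

\subsection{Saturated families}

\begin{definition}
A family $\F$ of subspaces of a vector space is \emph{saturated} if it is closed under passing to subspaces and if $\{y:E+\R y\in\F\}$ is a linear subspace for every $E\in\F$.
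\end{definition}

Changing one vector at a time gives the following \emph{expansion rule}. Let $\F$ be saturated and let $x_i$ lie in the span of a set $\Sigma_i$. If $\langle y_1,\dots,y_j\rangle\in\F$ for all choices $y_i\in\Sigma_i$, then $\langle x_1,\dots,x_j\rangle\in\F$. Note also that $\{E:E+E'\in\F\}$ is saturated for every fixed subspace $E'$.

\begin{lemma}\label{l:segre}
Let $j\ge2$ and put $x_i=e_i\otimes e_1$, $y_i=e_i\otimes e_2$ in $\R^j\otimes\R^2$. Let $\F$ be a saturated family of subspaces of $\R^j\otimes\R^2$ which is invariant under $SL(j,\R)\times SL(2,\R)$. Suppose that
\begin{equation}\label{e:segre}
\langle x_1,z_2,\dots,z_j\rangle\in\F\qquad\text{whenever }z_i\in\{x_i,y_{i-1}\}.
\end{equation}
Then $\F$ contains all subspaces of dimension $j$.
\end{lemma}

\begin{proof}
Identify $\R^j$ with the binary forms of degree $j-1$ through $e_i=s^{j-i}t^{i-1}$, and $\R^2$ with the linear forms. The kernel of the multiplication map is
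\[
E_0=\langle x_i-y_{i-1}:2\le i\le j\rangle=\{tp\otimes s-sp\otimes t:\ p\text{ a form of degree }j-2\}.
\]
It is invariant under $SL(2,\R)$, acting on both factors by substitution, and the quotient is the irreducible module of forms of degree $j$. By the expansion rule $E_0+\R x_1\in\F$. The subspace $\{y:E_0+\R y\in\F\}$ is thus invariant and strictly larger than $E_0$, so it is everything. Consequently $gE_0+\R y\in\F$ for all $g\in SL(j,\R)$ and all $y$.

The $SL(j,\R)$-orbit of $E_0$ is open. Indeed, if $\xi\in\mathfrak{sl}(j,\R)$ preserves $E_0$, then $s\,\xi(tp)=t\,\xi(sp)$ for all $p$. So the rational function $\xi(e_i)/e_i$ is independent of $i$. Comparing $i=1$ with $i=j$ shows that it is constant, whence $\xi=0$. The orbit therefore has dimension $j^2-1$, which is the dimension of the Grassmannian of $(j-1)$-planes in $\R^{2j}$. Since nonempty open sets of vectors span the space, the expansion rule concludes the proof.
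\end{proof}

Let $\F_j$ be the smallest saturated family containing the special subspaces of dimension $j$. It is invariant under $S$.

\begin{lemma}\label{l:generate}
The family $\F_{k-1}$ contains all subspaces of dimension $k-1$.
\end{lemma}

\begin{proof}
If $k=2$, the special lines span $V$ by irreducibility. The space $\operatorname{Sym}^2\R^N$ is spanned by squares, and any two squares lie in a special plane. In both cases the expansion rule applies.

In the minuscule cases we show by induction on $j\le k-1$ that $\F_j$ contains all $j$-planes. This is clear for $j=1$. For $j\ge2$ it suffices to prove that
\begin{equation}\label{e:step}
V_{C\cup\{y\}}\in\F_j\quad\text{for one clique $C$ of size $j-1$ and all weights }y\notin C.
\end{equation}
Indeed, then $U+\R v\in\F_j$ for every special $(j-1)$-plane $U$ and every $v\in V$. Hence the saturated family $\{E:E+\R v\in\F_j\}$ contains $\F_{j-1}$.

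\smallskip
\noindent\textbf{The case $\R^{m,m}$.} Let $e_i,f_i$ be a Witt basis and $V_C=\langle e_1,\dots,e_{j-1}\rangle$. If $C\cup\{y\}$ is not a clique, we may assume that $y$ is the weight of $f_1$. The space $B=\langle e_1,f_1,e_j,f_j\rangle$ is the module $\R^2\otimes\R^2$ for the subgroup $SO_0(2,2)$, which fixes $E'=\langle e_2,\dots,e_{j-1}\rangle$. The two planes in \eqref{e:segre} are spanned by adjacent weight vectors. So Lemma~\ref{l:segre}, in $\R^2\otimes\R^2$, applies to $\{E\subset B:E+E'\in\F_j\}$ and gives \eqref{e:step}.

\smallskip
\noindent\textbf{The case $\Lambda^2\R^N$.} Here $j=2$, and up to a permutation only the pair $e_1\wedge e_2$, $e_3\wedge e_4$ needs an argument. Apply Lemma~\ref{l:segre} to $\langle e_1,e_3\rangle\wedge\langle e_2,e_4\rangle\cong\R^2\otimes\R^2$.

\smallskip
\noindent\textbf{The cases $\R^{16}$ and $\R^{27}$.} We treat them in this order. The root subgroups orthogonal to a weight $\mu$ fix its weight vector. Under the group they generate, the weight spaces adjacent to $\mu$ span $\Lambda^2\R^5$ in the first case and $\R^{16}$ in the second. Adding $V_{\{\mu\}}$ to a special $(j-1)$-plane of this smaller representation gives a special $j$-plane. The result for the smaller representation therefore shows:
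\begin{equation}\label{e:cone}
\text{if $|T|=j$ and some $\mu\in T$ is adjacent to the rest of $T$, then $V_T\in\F_j$.}
\end{equation}
So in \eqref{e:step} we may assume that $y$ is adjacent to no element of $C$.

In Schl\"afli's notation the $27$ weights are $a_i,b_i,c_{il}$ with indices in $\{1,\dots,6\}$. The adjacent pairs are
\[
a_ia_l,\quad b_ib_l,\quad a_ib_i,\quad a_ic_{lm},\quad b_ic_{lm},\quad c_{il}c_{im}\qquad(i,l,m\text{ distinct}).
\]
The $16$ weights are the neighbors of $a_6$. Take $C=\{a_1,\dots,a_{j-1}\}$. There is a weight $z$ adjacent to $y$ and to all of $C$:
\begin{itemize}
\item if $y=c_{1l}$, then $C\subset\{a_1,a_l\}$, and we take $z=a_i$ with $i\le5$, $i\notin\{1,l\}$;
\item if $V=\R^{27}$ and $y=b_l$, then $l\ge j$, and we take $z=a_l$;
\item if $V=\R^{16}$ and $y=b_6$, we take $z=c_{45}$.
\end{itemize}
The root $\rho=y-z$ has inner product $-1$ with every element of the clique $C'=C\cup\{z\}$. Hence the weight spaces of $C'$ and $C'+\rho$ span a module $\R^j\otimes\R^2$ for the corresponding copy of $SL(j,\R)\times SL(2,\R)$. It contains $V_{C\cup\{y\}}$, and it remains to verify \eqref{e:segre} in it. For $j\le3$ all the spaces in \eqref{e:segre} are covered by \eqref{e:cone}.

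Let $j=4$. Then $V=\R^{27}$, and we may assume that $x_i,y_i$ have weights $a_i,b_i$. Five of the eight spaces are covered by \eqref{e:cone}. The others are
\begin{equation}\label{e:three}
\langle x_1,y_1,x_3,y_3\rangle,\qquad\langle x_1,x_2,y_2,y_3\rangle,\qquad\langle x_1,y_1,y_2,x_4\rangle.
\end{equation}
The ten weights at squared distance $4$ from $c_{13}$ span the module $\R^{5,5}$ for the roots orthogonal to $c_{13}$. This module contains the first space in \eqref{e:three}, which thus lies in $\F_4$ by the case $\R^{m,m}$.

Up to a permutation of indices the other two spaces lie in $B=\R^3\otimes\R^2$. Let $\F^*$ consist of the subspaces of $B^*$ of dimension at most one and of the annihilators of the $4$-planes of $B$ which belong to $\F_4$. Taking annihilators maps pencils of $4$-planes to pencils of $2$-planes, so $\F^*$ is saturated. It is invariant under $SL(3,\R)\times SL(2,\R)$. It contains $\langle y_1^*,y_2^*\rangle$, by \eqref{e:cone} for $\langle x_1,x_2,x_3,y_3\rangle$, and it contains $\langle x_2^*,y_2^*\rangle$, by the previous paragraph. Lemma~\ref{l:segre}, applied in each $2\times2$ block of $B^*$, shows that $\F^*$ contains all coordinate planes. By the expansion rule it contains all planes. Thus $\F_4$ contains all $4$-planes of $B$.
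\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:vanish}]
For fixed $F$ the family $\{E:E\otimes F\subset Z\}$ is saturated, because $X+(y_1+y_2)\otimes b$ is the midpoint of the rank-one segment between $X+2y_1\otimes b$ and $X+2y_2\otimes b$. If $F$ is special, this family contains all $(k-1)$-planes, by Lemmas~\ref{l:special} and~\ref{l:generate}. Now fix an arbitrary $(k-1)$-plane $E$ and argue in the same way with $F$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}

Let $\M_R$ be the set of matrices with positive determinant and singular values in $[1/R,R]$. For $X\in\M_R$ and $R\ge c_0^{-1/2}$, apply Proposition~\ref{p:round} to $X/R$ with $c=R^{-2}$ and scale back. The resulting laminate has mass at most $LR^{-2}$ outside $K$. Its inner nodes and its atoms outside $K$ lie in $\M_{LR}$, and its atoms in $K$ lie in $\M_{LR^3}$. By Lemma~\ref{l:basic}, for every bounded open $U$ there is a piecewise affine bi-Lipschitz homeomorphism $v$, equal to $l_X$ outside $U$ and uniformly as close to $l_X$ as we wish, such that
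\begin{equation}\label{e:onestep}
\begin{gathered}
\nabla v\in\M_{2LR^3}\ \text{ a.e.},\qquad \nabla v\in\M_{2LR}\ \text{ a.e. on }\{\nabla v\notin K\},\\
|U\cap\{\nabla v\notin K\}|\le2LR^{-2}|U|.
\end{gathered}
\end{equation}

Choose $R_0\ge\max\{2L,c_0^{-1/2}\}$ with $A\in\M_{R_0}$, and put $R_i=(2L)^iR_0$. We construct piecewise affine bi-Lipschitz homeomorphisms $u_i$, starting from $u_0=l_A$. Let $\Omega_i\subset\Omega$ be the union of the affine pieces of $u_i$ with gradient outside $K$, and suppose that $\nabla u_i\in\M_{R_i}$ there. To obtain $u_{i+1}$, insert on each such piece a map satisfying \eqref{e:onestep} with $R=R_i$. Then $u_{i+1}=u_i\circ\Phi_i$, where $\Phi_i$ is a bi-Lipschitz homeomorphism supported in $\Omega_i$. We take $\Phi_i$ so close to the identity that
\[
\|u_{i+1}-u_i\|_{C^0}+\|u_{i+1}^{-1}-u_i^{-1}\|_{C^0}<2^{-i-1}\delta.
\]
We have $\Omega_{i+1}\subset\Omega_i$ and $\nabla u_{i+1}\in\M_{R_{i+1}}$ on $\Omega_{i+1}$. Moreover $|\Omega_{i+1}|\le(2L)^{-2i-1}|\Omega_i|$, so that
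\begin{equation}\label{e:decay}
|\Omega_i|\le(2L)^{-i^2}|\Omega|.
\end{equation}

The maps $u_i$ and their inverses converge uniformly. The limit $u$ is therefore a homeomorphism, equal to $l_A$ outside $\Omega$, with $\|u-l_A\|_{C^0}<\delta$. It agrees with $u_i$ outside $\Omega_i$. By \eqref{e:decay} it is piecewise affine, with gradient in $K$ on each piece.

Set $\Psi=4LR_i^3$ on $\Omega_i\setminus\Omega_{i+1}$, and $\Psi=2R_0$ on $\Omega\setminus\Omega_0$. Then $|\nabla u_l|+|(\nabla u_l)^{-1}|\le\Psi$ a.e. in $\Omega$ for every $l$. Since $\log R_i$ grows linearly in $i$, \eqref{e:decay} gives
\[
|\{\Psi>t\}|\le C(A)e^{-\kappa(\log t)^2}|\Omega|\qquad\text{for }t\ge1.
\]
In particular $\Psi\in L^p(\Omega)$ for all $p<\infty$. Thus $(u_l)$ is bounded in $W^{1,p}_{\rm loc}$. So is $(u_l^{-1})$, because
\[
\int_{A\Omega}|\nabla u_l^{-1}|^p\,dy=\int_\Omega|(\nabla u_l)^{-1}|^p\det\nabla u_l\,dx\le\int_\Omega\Psi^{p+3}\,dx.
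\]
The remaining assertions follow by letting $l\to\infty$.\qed

\subsection{Proof of Theorem~\ref{t:groups}}

\noindent\textbf{Step 1: the envelope vanishes.} Let $k$ be as in Section~\ref{s:split} and $1\le p<k$. Put $w(X)=\max\{1,|X|\}^p$ and
\[
f(A)=\inf\Bigl\{\int_{\R^{n\times n}\setminus G}w\,d\nu:\ \nu\text{ a laminate with barycenter }A\Bigr\}.
\]
Then $f$ is rank-one convex, $0\le f\le w$, and $f=0$ on $G$. By Proposition~\ref{p:vanish} it vanishes on matrices of rank less than $k$. Given $A$ and $T\ge\max\{1,|A|\}$, split each singular value of $A$ into $0$ and $T$. The atoms of rank at least $k$ have total weight at most $\binom nk(|A|/T)^k$. Hence $f(A)\le\binom nk|A|^kT^{p-k}$, and letting $T\to\infty$ gives $f\equiv0$.

\smallskip
\noindent\textbf{Step 2: uniform laminates.} For each $|A|\le1$ choose a laminate $\nu_A$ with barycenter $A$ and $\int_{\R^{n\times n}\setminus G}w\,d\nu_A\le1/8$. We can pass from a nearby $A'$ to $A$ one row at a time, using splittings
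\[
Y+B=(1-|B|)Y+|B|\,(Y+B/|B|).
\]
This creates bounded atoms of total weight at most $n|A-A'|$. By compactness of the unit ball, and then by scaling, there is a constant $M$ such that every $A\in\R^{n\times n}$ is the barycenter of a laminate $\nu$ with
\[
\int w\,d\nu\le Mw(A),\qquad\int_{\R^{n\times n}\setminus G}w\,d\nu\le\tfrac14w(A).
\]

\smallskip
\noindent\textbf{Step 3: iteration.} This step follows the scheme of \cite{KRW,KMSX1}. Let $u_0=l_A$, and let $\Omega_i$ be the union of the pieces of $u_i$ with gradient outside $G$. Define $u_{i+1}$ by applying Step~2 and Lemma~\ref{l:basic} on each of these pieces. If $\eps$ is small enough on each piece, then $u_{i+1}$ is continuous, $u_{i+1}-u_i\in W^{1,p}_0(\Omega;\R^n)$, $\|u_{i+1}-u_i\|_{C^0}<2^{-i-1}\delta$, and
\[
\int_{\Omega_{i+1}}w(\nabla u_{i+1})\le\frac12\int_{\Omega_i}w(\nabla u_i),\qquad
\int_{\Omega_i}w(\nabla u_{i+1})\le2M\int_{\Omega_i}w(\nabla u_i).
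\]
Hence $|\Omega_i|$ and $\|\nabla u_{i+1}-\nabla u_i\|_{L^p}^p$ are $O(2^{-i})$. The sequence converges uniformly and in $W^{1,p}$, and the limit agrees with $u_i$ outside $\Omega_i$. This proves (1) for our value of $k$.

\smallskip
\noindent\textbf{Step 4: sharpness.} Suppose that $\Lambda^jV$ has a nonzero proper invariant subspace $W$, and that $u$ solves \eqref{e:incl} with $p\ge j$. Minors are null Lagrangians, so
\[
\Lambda^jA=\frac1{|\Omega|}\int_\Omega\Lambda^j\nabla u\,dx
\]
preserves $W$. Since $GL(V)$ acts irreducibly on $\Lambda^jV$, this confines $A$ to a proper algebraic subset. In view of Step~3, $\Lambda^jV$ is therefore irreducible for $j<k$.

It remains to see that $\Lambda^kV$ is reducible. Outside \eqref{e:table} this is Dynkin's theorem. For $\operatorname{Sym}^2\R^N$, both $e_1^2\wedge e_1e_2\wedge e_2^2$ and $e_1^2\wedge e_1e_2\wedge e_1e_3$ are highest weight vectors. For $\Lambda^2\R^N$, with $e_{il}=e_i\wedge e_l$, so are $e_{12}\wedge e_{13}\wedge e_{14}$ and $e_{12}\wedge e_{13}\wedge e_{23}$. In the last three cases the highest weight belongs to an end node of the Dynkin diagram. Subtracting the simple roots on the path from this node to the trivalent node, both included, gives the $k-1$ highest weights. There are two ways to continue, and they give two independent highest weight vectors in $\Lambda^kV$. This identifies $k$ and proves (2).\qed

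\subsection{Proof of Proposition~\ref{p:even}}

Let $j=n/2$. Pullback by an element of $G$ commutes with the Hodge star on $j$-forms. By averaging the minors, so does pullback by $A$. Extend $u$ by $l_A$ outside $\Omega$, and for a constant $j$-form $\omega$ put $F=u^*\omega-A^*\omega$. Then $F$ is integrable with compact support, and both $F$ and $*F=u^*(*\omega)-A^*(*\omega)$ are closed. Hence $\xi\wedge\widehat F(\xi)=0$ and $\xi\wedge*\widehat F(\xi)=0$. These equations force $\widehat F(\xi)=0$ for every covector $\xi$ which is not null, so $F=0$ by continuity of $\widehat F$.

Thus $\Lambda^j\nabla u=\Lambda^jA$ almost everywhere. As $\nabla u$ is invertible and $j<n$, this means $\nabla u=\pm A$ with $A\ne0$. The mean of $\nabla u$ over $\Omega$ is $A$, so $\nabla u=A$ almost everywhere and $u=l_A$.\qed

\end{document}
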